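# Irreducible cosmological constraints on the decay of vector relics into neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosmological limits on a relic that decays into neutrinos rely on the small share of its energy that reaches photons and charged particles. Existing analyses obtain the prompt part of this share from the emission of real or virtual $W$ and $Z$ bosons. We show that for a spin-one relic, the usual benchmark, a different process dominates below about 120 GeV. The neutrino pair rescatters into charged fermions at the decay vertex, and unitarity and CPT prevent any choice of couplings from cancelling this effect. For decays into one neutrino flavour, the visible branching ratio is at least $6\times10^{-13}\,(m_\phi/\mathrm{GeV})^4$ between the bottom threshold and the weak scale, $1.4\times10^{-3}$ at 100 GeV, and 5% on the $Z$ peak. The CMB and photodisintegration limits from prompt injection become about 40 times stronger well below the $W$ mass, and more than a thousand times stronger on the peak. They also no longer depend on the interaction that causes the decay.

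## 1 Introduction

Long-lived particles appear in many extensions of the standard model (SM). Their decays can alter the light-element abundances left by Big Bang Nucleosynthesis (BBN), as well as the spectrum and anisotropies of the Cosmic Microwave Background (CMB). These probes respond mainly to electromagnetic (EM) and hadronic energy. For a relic $\phi$ that decays into neutrinos, their reach is therefore set by the fraction $\zeta_{\rm EM}$ of its mass that is converted into EM material.

Hambye, Hufnagel and Lucca [1] computed this fraction from gauge-boson emission. Below the weak scale they used a vector relic with

$$
\mathcal L\supset\lambda_e\,\phi_\mu\,\bar\nu_e\gamma^\mu P_L\nu_e , \tag{1.1}
$$

simulated its tree-level four-body decays, and derived limits on its mass, lifetime and abundance. Bianco et al. [2] strengthened the BBN part by adding hadrodisintegration and collisions of the neutrinos in flight, building on [3, 4]. They kept the prompt emission of [1] and treated the two-body branching ratio into $e^+e^-$ as a free parameter, which is zero in their main results. The neutrino flux surviving until today was studied in [3, 5]. The most recent general update of BBN limits on decaying relics [6] does not cover the neutrino channel.

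In this work we show that the two-body branching ratios into charged fermions cannot be zero, and we determine their smallest possible values. The process responsible is $\phi\to\nu\bar\nu\to f\bar f$ with on-shell intermediate neutrinos. Its rate is of the same order in $G_F$ as the four-body decay, but it avoids the four-body phase space and is resonant at $m_\phi=m_Z$.

Loop-induced charged leptons have been considered before. The closest work is by Dent, Scherrer and Weiler [7], who sought a minimum EM fraction for dark matter (DM) annihilating into neutrinos by evaluating loops in an effective theory. Loop decays of a vector were computed in a complete model in [8]. The real part of such a loop depends on the model. Using the absorptive part as a lower bound is an old idea from $K_L\to\mu^+\mu^-$ [9, 10], which has also been applied to gamma-ray lines [11]. The inequality we use is a multichannel, CPT-based form of one known for the pion form factor [12]. Our contribution is the resulting minimum for neutrino pairs, at general mass and flavour composition, and the demonstration that it exceeds the injection on which the present limits are based.

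Sec. 2 derives the minimum and compares it with the four-body decay, which we compute analytically. Sec. 3 collects the cosmological input. Sec. 4 gives the new limits and compares them with other constraints, and Sec. 5 concludes.

## 2 Energy injection

We take $\phi$ to be a real spin-one particle that decays into SM states, mostly $\nu\bar\nu$ pairs. Since it is long-lived, we work to first order in its interaction $\phi_\mu J^\mu$. The Hermitian local operator $J^\mu$ is otherwise arbitrary. In particular, it may violate CP and may contain couplings to charged particles chosen to suppress the EM signal.

We call a final state *visible* if it contains no neutrino, counting muons, taus and hadrons before their weak decays. The branching ratio into such states is $B_{\rm vis}$.

### 2.1 Unitarity and CPT

Let $\Psi$ be the normalised component of $J^3(0)|0\rangle$ with total momentum $(m_\phi,\mathbf 0)$. The amplitude for a decay into $X$ is proportional to $\langle X,\mathrm{out}|\Psi\rangle$. Let $P_{\rm out}$ and $P_{\rm in}$ project onto visible outgoing and incoming states. Then $B_{\rm vis}=\|P_{\rm out}\Psi\|^2$.

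The antiunitary CPT operator $\Theta$ preserves the vacuum and the four-momentum, and it maps $J^\mu(0)$ to $-J^\mu(0)$. Hence $\Theta\Psi=-\Psi$. It also turns outgoing particles into incoming antiparticles, so that $\Theta P_{\rm out}\Theta^{-1}=P_{\rm in}$. It follows that

$$
\|P_{\rm in}\Psi\|^2=\|P_{\rm out}\Psi\|^2=B_{\rm vis}\equiv\sin^2\theta . \tag{2.1}
$$

We can therefore write

$$
\Psi=\cos\theta\;n+\sin\theta\;v , \tag{2.2}
$$

with unit vectors satisfying $P_{\rm in}n=0$ and $P_{\rm in}v=v$. The number

$$
p\equiv\|P_{\rm out}\,n\|^2 \tag{2.3}
$$

is the probability that the incoming state $n$ scatters into a visible state. For a given $n$ it is fixed by the SM.

The angle $d(a,a')=\arccos|\langle a|a'\rangle|$ between unit vectors obeys the triangle inequality. Eq. (2.2) gives $d(n,\Psi)=\theta$. For any visible outgoing unit vector $u$, Eq. (2.1) gives $d(u,\Psi)\ge\pi/2-\theta$. Thus $d(u,n)\ge\pi/2-2\theta$. For $\theta\le\pi/4$, maximising $|\langle u|n\rangle|$ over $u$ yields $p\le\sin^22\theta=4B_{\rm vis}(1-B_{\rm vis})$, that is

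$$
B_{\rm vis}\;\ge\;B_{\min}\equiv\frac{1-\sqrt{1-p}}{2}\;\ge\;\frac p4 . \tag{2.4}
$$

For $\theta>\pi/4$ this is trivially true. Eq. (2.4) holds to all orders in the SM interactions.

### 2.2 Neutrino rescattering

By assumption, $n$ is a neutrino pair with angular momentum $J=1$, up to a small multi-body admixture. That admixture also contains neutrinos and needs a weak interaction to become visible, so it affects $p$ only at higher order. We write

$$
n=\sum_{\alpha,\beta}n_{\alpha\beta}\,|\nu_\alpha\bar\nu_\beta\rangle,\qquad \sum_{\alpha,\beta}|n_{\alpha\beta}|^2=1,\qquad \kappa\equiv|\mathrm{tr}\,n|^2\in[0,3]. \tag{2.5}
$$

CPT maps $n$ to the outgoing pair and leaves $\kappa$ unchanged, so $\kappa$ is a property of the emitted neutrinos. It equals 1 for a single flavour, as in [1, 2], and 3 for a flavour-universal decay. Within a few $\Gamma_Z$ of the $Z$ peak it can differ appreciably from the value suggested by the tree-level couplings.

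We treat the fermions as massless. In the Fermi limit, the amplitudes for $\nu\bar\nu\to f\bar f$ through $Z$ exchange are

$$
\mathcal M_{L,R}=4\sqrt2\,G_F\,s\;g^f_{L,R}\,\frac{1\pm\cos\vartheta}{2},\qquad g_L^f=T_3^f-Q_fs_W^2,\quad g_R^f=-Q_fs_W^2 . \tag{2.6}
$$

The angular factors are $d^1_{1,\pm1}(\vartheta)$. With $S=1+2ia$, the $J=1$ wave is defined by $\mathcal M=48\pi\,a\,d^1_{1,\pm1}$. At $s=m_\phi^2$ this gives $a_{L,R}=\sqrt b\,g^f_{L,R}$, where

$$
b\equiv\frac{G_F^2m_\phi^4}{72\pi^2}=1.91\times10^{-13}\left(\frac{m_\phi}{\rm GeV}\right)^4 . \tag{2.7}
$$

Beyond the Fermi limit, $Z$ exchange is multiplied by

$$
\chi=\frac{m_Z^2}{m_Z^2-m_\phi^2-i\,m_\phi^2\,\Gamma_Z/m_Z}. \tag{2.8}
$$

Exchange of a $W$ in the $t$ channel contributes to $\nu_\alpha\bar\nu_\beta\to\ell^-_\alpha\ell^+_\beta$. After a Fierz transformation it has the form of $\mathcal M_L$, with $g_L^f$ replaced by $1/(1+rz)$. Here $r=m_\phi^2/m_W^2$ and $z=(1-\cos\vartheta)/2$. Its $J=1$ projection is

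$$
\omega=3\int_0^1\frac{(1-z)^2}{1+rz}\,dz=\frac{3}{r^3}\left[(1+r)^2\ln(1+r)-r-\frac32r^2\right], \tag{2.9}
$$

which tends to 1 at small $r$.

The $Z$ couples to $\mathrm{tr}\,n$, whereas the $W$ transfers the matrix $n_{\alpha\beta}$ to the charged leptons. The amplitude for a left-handed lepton pair is therefore $\sqrt b\,(\omega\,n_{\alpha\beta}+\chi\,g_L^e\,\delta_{\alpha\beta}\,\mathrm{tr}\,n)$. For every other visible pair it is $\sqrt b\,\chi\,g^f_{L,R}\,\mathrm{tr}\,n$. Summing $|2a|^2$ over final states, we obtain

$$
p=4bX,\qquad X=\omega^2+\kappa\left(C\,|\chi|^2+2g_L^e\,\omega\,\mathrm{Re}\,\chi\right), \tag{2.10}
$$

with $C=\sum_fN_c\,[(g_L^f)^2+(g_R^f)^2]$ summed over the accessible charged fermions.

For $s_W^2=0.231$ one has $g_L^e=-0.269$. Each charged lepton contributes 0.126 to $C$, each up-type quark 0.430, and each down-type quark 0.555. Above the bottom threshold $C=2.90$. We neglect radiative corrections of a few per cent, and we exclude the neighbourhood of hadronic resonances, where the quark description fails.

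The bracket in Eq. (2.10) is positive, because $\mathrm{Re}\,\chi/|\chi|^2=1-m_\phi^2/m_Z^2\le1$ and $2|g_L^e|\,\omega<C$. Hence $B_{\rm vis}\ge b\,\omega^2$ for every flavour composition. For $m_\phi\ll m_W$,

$$
B_{\rm vis}\ge(1+2.36\,\kappa)\,\frac{G_F^2m_\phi^4}{72\pi^2}. \tag{2.11}
$$

Away from the $Z$ peak and below the $WW$ threshold, this minimum cannot be raised at leading order. To see this, start from Eq. (1.1). The one-loop amplitude for each $f_L\bar f_R$ or $f_R\bar f_L$ pair has a real part, which can be cancelled by a real coupling $\phi_\mu\bar f\gamma^\mu P_{L,R}f$. What remains is the $\nu\bar\nu$ cut, equal to $ia$ times the tree amplitude. The resulting theory has $B_{\rm vis}=\sum|a|^2=bX$.

From here on we set $\kappa=1$.

### 2.3 Electromagnetic energy

We count as EM the energy that ends up in photons and stable charged particles, following [1]. Electrons, photons and neutral pions deliver all of their energy in this form. A muon gives its electron an average fraction between 0.30 and 0.40, depending on its polarisation. The fraction is 0.26 for a charged pion, and about 0.3 or more for taus and kaons. Every visible state thus has an average EM fraction of at least $1/4$, and

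$$
\zeta_{\rm EM}\ge\tfrac14B_{\min}. \tag{2.12}
$$

This is conservative, since the fraction for quark jets is close to $1/2$.

For $m_\phi\ll m_W$ we can do better by separating the $e^+e^-$ channel. Its share of $p$ is

$$
p_{ee}=4b\,[(1+g_L^e)^2+(g_R^e)^2]=4b\times0.588 .
$$

We split the visible term of Eq. (2.2) into an $e^+e^-$ part and a remainder. By the CPT argument of Sec. 2.1, the first part has norm $\sqrt{B_{ee}}$. Projecting onto outgoing $e^+e^-$ states gives

$$
\cos\theta\,\sqrt{p_{ee}}\le2\sqrt{B_{ee}}+\epsilon\sqrt{B_{\rm vis}} . \tag{2.13}
$$

Here $\epsilon$ is the norm of the $S$-matrix block that turns other fermion pairs into $e^+e^-$. Photon exchange gives $\epsilon=(2\alpha/3)(\sum_{f\ne e}N_cQ_f^2)^{1/2}\simeq0.012$.

Let us assign a common EM fraction $w\in[1/4,1]$ to the other channels, so that $\zeta_{\rm EM}\ge wB_{\rm vis}+(1-w)B_{ee}$. If $B_{\rm vis}\le5.1\,b$, Eq. (2.13) implies $B_{ee}\ge0.566\,b$. Together with Eq. (2.11), this gives

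$$
\zeta_{\rm EM}\ge(0.56+2.80\,w)\,b\;\ge\;2.4\times10^{-13}\left(\frac{m_\phi}{\rm GeV}\right)^4 . \tag{2.14}
$$

If instead $B_{\rm vis}>5.1\,b$, the term $wB_{\rm vis}$ alone exceeds this value. Eq. (2.14) therefore holds in both cases.

### 2.4 The four-body decay

To measure the improvement, we now compute the tree-level branching ratio $B_4$ and EM fraction $\zeta_4$ that follow from Eq. (1.1). We begin in the Fermi limit.

Consider an emitted fermion pair of invariant mass squared $q^2=x\,m_\phi^2$, with chiral couplings $2\sqrt2\,G_F\,c_{L,R}$, and let $X_f=N_c(c_L^2+c_R^2)$. After integration over its internal phase space, the pair acts as a massive vector with coupling $g^2=G_F^2X_f\,q^2dq^2/(3\pi^2)$. If the probability to emit such a vector is $g^2R(x)/(8\pi^2)$, the channel contributes

$$
B_{4,f}=\frac{3b}{\pi^2}\,X_f\int_0^1x\,R(x)\,dx . \tag{2.15}
$$

**Charged pairs.** There are eight of these, each with $X_f=1$: $\mu\nu$, $\tau\nu$, and two quark doublets in three colours. Each final state arises from a single diagram, with an off-shell neutrino of mass squared $y\,m_\phi^2$. Its production gives a factor $(1-y)^2(1+y/2)$, and its decay gives $(1-x/y)^2(1+2x/y)$. Adding the two legs,

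$$
x\,R_c(x)=\frac12\int_x^1dy\,(1-y)^2\Big(1+\frac y2\Big)\Big(1-\frac xy\Big)^2\Big(1+\frac{2x}y\Big)=\frac3{16}\,h(x), \tag{2.16}
$$

where $h(x)=1-8x+8x^3-x^4-12x^2\ln x$. The moments of $h$ are

$$
\int_0^1x^k\,h(x)\,dx=\frac{48}{(k+1)(k+2)(k+3)^2(k+4)(k+5)}, \tag{2.17}
$$

so that $\int xR_c\,dx=1/40$.

The variable $y$ is distributed as $y(1-y)^2(1+y/2)$, with mean $5/12$. The off-shell neutrino thus carries on average $\langle1+y\rangle/2=17/24$ of the energy. Its decay has the matrix element of muon decay, so the electron receives on average at most 0.40 of that amount.

**Neutral pairs.** These have $\sum X_f=3.36$, which includes the Fierz-transformed $W$ contribution to $e^+e^-$. The two legs now interfere. The standard matrix element for the emission of a massive vector (see e.g. [13]) gives

$$
R_n(x)=\int dy_1dy_2\left[\frac{(1+x-y_1)^2+(1+x-y_2)^2}{y_1y_2}-\frac{x}{y_1^2}-\frac{x}{y_2^2}\right], \tag{2.18}
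$$

over $0\le y_i\le1$ with $\max(0,y_1+y_2-1)\le x\le y_1y_2$.

To find $I=\int xR_n\,dx$, we first integrate over the larger region $0\le x\le y_1y_2$. This gives $\frac1{24}+\frac1{27}+\frac1{32}-\frac1{12}=\frac{23}{864}$. We then subtract the region $0\le x\le y_1+y_2-1$, which contributes

$$
-2\int_0^1u^2\ln u\,\big[u+(1-u)\ln(1-u)\big]\,du-\frac1{18}=\frac{\pi^2}{36}-\frac{59}{216}.
$$

Hence $I=259/864-\pi^2/36=0.0256$.

**Total.** We add the two classes. For an upper bound on $\zeta_4$, we let a neutral pair carry the whole energy of the decay. Then

$$
B_4=\frac{3b}{\pi^2}\left(3.36\,I+\frac15\right)=0.087\,b, \tag{2.19}
$$

$$
\zeta_4\le\frac{3b}{\pi^2}\left[I\,(0.588+2.78\,w)+\frac{17}{120}(0.4+0.6\,w)\right]\le(0.022+0.048\,w)\,b . \tag{2.20}
$$

**Larger masses.** Here an upper bound on $B_4$ is enough. The inequality $|A_1+A_2|^2\le2(|A_1|^2+|A_2|^2)$ gives $R_n\le2R_c$. The $\nu_e\bar\nu_ee^+e^-$ amplitude has three parts: $W$ emission from either leg, and $Z$ emission. Its square is at most three times the sum of their squares. The $W$ terms then have total weight $8+3$, and the $Z$ terms have weight $2(C+2\times0.126)$. Restoring the propagators,

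$$
B_4\le B_4^{\max}\equiv\frac{9b}{16\pi^2}\int_0^1dx\,h(x)\,\big[11\,D_W(x)+6.31\,D_Z(x)\big], \tag{2.21}
$$

with $D_V(x)=[(1-x\,m_\phi^2/m_V^2)^2+\Gamma_V^2/m_V^2]^{-1}$. In the Fermi limit this exceeds Eq. (2.19) by a factor 1.5.

### 2.5 Results

For $m_\phi\ll m_W$, Eqs. (2.11), (2.14), (2.19) and (2.20) give

$$
\frac{B_{\rm vis}}{B_4}\ge38,\qquad\frac{\zeta_{\rm EM}}{\zeta_4}\ge\frac{0.56+2.80\,w}{0.022+0.048\,w}\ge37 . \tag{2.22}
$$

The second bound rises only to about 43 for $w=1/2$, so the comparison is insensitive to hadronisation.

Table 1 covers larger masses. The $Z$ propagator in the rescattering amplitude carries the full energy of the decay, whereas a radiated boson has $\langle q^2\rangle\simeq m_\phi^2/8$ in the Fermi limit. The gap between the two processes therefore widens as $m_\phi$ approaches $m_Z$. Above about 120 GeV, on-shell $W$ emission catches up.

| $m_\phi$ [GeV] | $X$ | $B_{\min}$ | $B_4^{\max}$ | $B_{\min}/B_4^{\max}$ | CMB limit on $f_\phi$ |
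|---|---|---|---|---|---|
| 20 | 3.6 | $1.1\times10^{-7}$ | $4.1\times10^{-9}$ | 27 | $4\times10^{-3}$ |
| 50 | 6.1 | $7.3\times10^{-6}$ | $1.7\times10^{-7}$ | 42 | $6\times10^{-5}$ |
| 70 | 17 | $7.7\times10^{-5}$ | $7.5\times10^{-7}$ | 100 | $5\times10^{-6}$ |
| 80 | 53 | $4.2\times10^{-4}$ | $1.4\times10^{-6}$ | 300 | $1\times10^{-6}$ |
| $m_Z$ | 3900 | $5.4\times10^{-2}$ | $3.0\times10^{-6}$ | $1.8\times10^4$ | $7\times10^{-9}$ |
| 100 | 71 | $1.4\times10^{-3}$ | $7.2\times10^{-6}$ | 190 | $3\times10^{-7}$ |
| 120 | 6.4 | $2.5\times10^{-4}$ | $5.5\times10^{-5}$ | 4.6 | $2\times10^{-6}$ |

**Table 1.** The minimal visible branching ratio for $\kappa=1$, from Eqs. (2.4) and (2.10), and the upper bound (2.21) on the four-body decay. The last column is Eq. (4.1) with $F=10^{-10}$. We use $m_W=80.37$, $\Gamma_W=2.085$, $m_Z=91.19$ and $\Gamma_Z=2.495$, all in GeV.

The peak provides a check of the normalisation. There, a Breit–Wigner resonance has $p=4\,\mathrm{BR}(Z\to\nu_e\bar\nu_e)\,\mathrm{BR}(Z\to\text{visible})$. The measured branching ratios give $p=0.213$, while Eq. (2.10) gives 0.205. The difference is the size of the omitted QCD correction.

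## 3 Cosmological probes

Let $\tau_\phi$ be the lifetime of the relic, and let $f_\phi=\Omega_\phi/\Omega_{\rm DM}$ be the abundance it would have today if it were stable. For injection above a GeV, the limit from each probe is approximately of the form

$$
f_\phi\,\zeta_{\rm EM}<F(\tau_\phi), \tag{3.1}
$$

with only a mild dependence on the injected spectrum [1, 14]. We adopt this approximation and the functions $F$ of [1]. The improvement factors below do not depend on $F$. The round values quoted in this section serve only to express the results as abundances.

### 3.1 CMB anisotropies

Energy released around or after recombination changes the ionisation history. The Planck limit is strongest for $\tau_\phi\sim10^{13}$–$10^{14}$ s, where $F$ reaches $10^{-11}$ for the most efficient spectra [15].

For the spectra relevant here, Ref. [1] finds that $f_\phi=1$ is excluded down to $m_\phi\simeq10$ GeV. At that mass, Eq. (2.20) gives $\zeta_4\lesssim9\times10^{-11}$ for $w=1/2$. We accordingly take $F=10^{-10}$ at the most sensitive lifetimes.

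### 3.2 CMB spectral distortions and BBN photodisintegration

Earlier decays distort the CMB spectrum and break up light nuclei. With present data, photodisintegration gives the stronger limit [1]. We quote numbers only for $\tau_\phi\sim10^8$ s, where EM and hadronic injection add and cannot cancel each other [2].

For such lifetimes, Ref. [1] excludes $f_\phi=1$ above roughly 100 GeV. In view of Table 1, this corresponds to $F\lesssim10^{-4}$. We take $F=10^{-4}$, which is an EM energy per unit entropy of $4\times10^{-14}$ GeV.

## 4 Results and discussion

### 4.1 Constraints from irreducible energy injection

Eqs. (2.12) and (3.1) give our main result,

$$
f_\phi<\frac{4F(\tau_\phi)}{B_{\min}}=\frac{8\,F(\tau_\phi)}{1-\sqrt{1-4bX}}\,, \tag{4.1}
$$

with $b$ and $X$ defined in Eqs. (2.7) and (2.10). It applies to any spin-one relic satisfying the assumptions of Sec. 2. Above the bottom threshold and for $m_\phi\ll m_W$, Eq. (2.14) sharpens it to

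$$
f_\phi<2.6\times10^{-3}\;\frac{F(\tau_\phi)}{10^{-10}}\left(\frac{20\ \rm GeV}{m_\phi}\right)^4 . \tag{4.2}
$$

By Eq. (2.22), this is at least 37 times stronger than the limit from gauge-boson emission, for each of the three probes and at every lifetime.

Near the weak scale, even the crude inequality $\zeta_4\le B_4^{\max}$ shows a gain of at least $B_{\min}/(4B_4^{\max})$. This exceeds 70 at 80 GeV, 4000 on the $Z$ peak, and 45 at 100 GeV.

The mass reach improves as well. Keeping only $e$, $\mu$, $u$, $d$ and $s$ replaces the coefficient 2.80 in Eq. (2.14) by 1.69. The lowest mass probed by CMB anisotropies at $f_\phi=1$ then falls from 10 GeV to about 4.3 GeV.

### 4.2 Comparison with complementary constraints

**Collisions in flight.** Ref. [2] includes annihilations between neutrinos from different decays. For $m_\phi\le m_Z$, their visible cross section is at most about $2G_F^2sX/(3\pi)$, with $X$ evaluated at $m_\phi$. Averaging over isotropic directions bounds the rate per volume by $16G_F^2X\rho_\nu\rho_{\bar\nu}/(9\pi)$.

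During radiation domination, the injected neutrinos have

$$
\rho_\nu=\rho_{\bar\nu}=\tfrac12f_\phi\,\rho_{\rm DM}(t)\,G(t/\tau_\phi),\qquad G(\xi)=\xi^{-1/2}\int_0^\xi\sqrt{\eta}\,e^{-\eta}\,d\eta .
$$

We use $\int_0^\infty\xi^{-3/2}G^2d\xi=0.41$ and $\rho_{\rm DM}(\tau_\phi)\,\tau_\phi=1.7\times10^4\,\mathrm{GeV}^3\,(10^4\,\mathrm s/\tau_\phi)^{1/2}$. The number $N_{\rm ann}$ of visible annihilations per decay then satisfies

$$
\frac{N_{\rm ann}}{B_{\min}}\lesssim0.41\times32\pi\,\frac{f_\phi\,\rho_{\rm DM}(\tau_\phi)\,\tau_\phi}{m_\phi^3}\simeq f_\phi\left(\frac{90\ \rm GeV}{m_\phi}\right)^3\left(\frac{10^4\ \rm s}{\tau_\phi}\right)^{1/2}. \tag{4.3}
$$

The same rate formula applies to $e^+e^-$ production on thermal neutrinos. Ignoring the threshold, it gives a probability of order $0.05\,(m_\phi/100\,\mathrm{GeV})(10^4\,\mathrm s/\tau_\phi)$.

At the lifetimes probed by CMB anisotropies, and at the abundances of Table 1, both effects are far below $B_{\min}$. They matter at short lifetimes, where a combined limit requires adding the two-body decays to a cascade calculation such as that of [2]. We have not done this.

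**Extra radiation.** The injected neutrinos raise $N_{\rm eff}$, which requires $f_\phi^2\tau_\phi\lesssim5\times10^9$ s for decays before recombination [1]. For its benchmark mass of 100 GeV, Ref. [2] finds that this bound overtakes the complete BBN limit at $\tau_\phi\simeq10^8$ s. The best existing limit at that point is thus $f_\phi\lesssim7$. Eq. (4.1) gives $f_\phi\lesssim0.3$, which is about twenty times stronger. For masses of a few GeV, the expansion history remains more constraining than EM injection.

**Neutrinos today.** The surviving antineutrinos have an all-sky flux of $3.8\times10^4\,f_\phi\,(\mathrm{GeV}/m_\phi)\ \mathrm{cm^{-2}s^{-1}}$. For $\tau_\phi\sim10^{13}$–$10^{14}$ s and the masses of Table 1, their energies lie between about 10 and 200 MeV. Super-Kamiokande limits the diffuse $\bar\nu_e$ flux above 17 MeV to about $3\ \mathrm{cm^{-2}s^{-1}}$ [16].

At the abundances of Table 1, the flux is about $7\ \mathrm{cm^{-2}s^{-1}}$ for $m_\phi=20$ GeV and $0.04\ \mathrm{cm^{-2}s^{-1}}$ for 50 GeV. It is much smaller near the $Z$ peak. The experimental limit depends on the spectrum, so this comparison is only indicative. It suggests that Eq. (4.1) is the leading constraint at these lifetimes from about 30 to 120 GeV. Direct searches [3, 5] can be stronger for lighter relics or later decays.

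## 5 Summary and conclusions

A spin-one particle that decays into neutrino pairs must also decay into pairs of charged fermions. We derived the minimal branching ratio from unitarity, CPT and the SM neutrino scattering amplitudes, in Eqs. (2.4) and (2.10). No coupling of the relic can reduce it. Away from the $Z$ peak it is attained at leading order, so it is the best possible model-independent bound there.

Below about 120 GeV this minimum exceeds the gauge-boson emission used in earlier work. The abundance limits from prompt EM injection improve by a factor of about 40 well below the $W$ mass, and by more than three orders of magnitude on the $Z$ peak. These gains come entirely from the decay physics, since the observational limits are taken from the literature.

The argument leaves two cases unchanged. Well above the weak scale, the electroweak shower dominates. For a scalar decaying into $\nu\nu$, lepton number forbids rescattering into a charged fermion pair, so the limits of [1, 2] are not strengthened. Below the weak scale, the constraints on decays into neutrinos therefore depend strongly on the spin of the relic.
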